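\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Af}{A_{\mathrm{free}}}
\newcommand{\nex}{n_{\mathrm{ext}}}

\title{A short proof of global existence for the one-dimensional
Vlasov--Maxwell system of laser-plasma interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the reduced Vlasov--Maxwell system of laser-plasma interaction
studied by Carrillo and Labrunie. We give a short proof that it has global
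weak solutions in the non-relativistic case, and a unique global
characteristic solution in the quasi-relativistic case. The latter is the
only fixed point of their recurrence operator and the limit of its iterates.
Both results come from one identity for velocity moments along light rays,
used with two different weights. In the non-relativistic case we prove
uniqueness for as long as a characteristic solution exists, and in particular
for short times. Uniqueness for all times, which Carrillo and Labrunie also
state in that case, is not proved here; we show that the inequality on which
their argument rests is false.
\end{abstract}

\section{Introduction}

Consider electrons driven by a linearly polarised laser wave. If all
quantities depend on one space variable $x$ and the electrons are monokinetic
in the transverse directions, the plasma is described by a distribution
function $f(t,x,p)$, an electrostatic field $E(t,x)$ and a vector potential
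$A(t,x)$. In rescaled variables, the equations studied in \cite{CL} are
\begin{gather}
\partial_t f+v(p)\,\partial_x f-F\,\partial_p f=0,
\qquad F:=E+A\,\partial_xA,\label{vla}\\
\partial_tE=j,\qquad \partial_xE=\nex-n,\label{amp}\\
\partial_t^2A-\partial_x^2A=-nA,\label{wave}
\end{gather}
where $n=\int f\dd p$, $j=\int vf\dd p$, and $\nex(x)$ is a given background
density. The velocity is $v(p)=p$ in the \emph{non-relativistic} (NR) model
and $v(p)=p/\sqrt{1+p^2}$ in the \emph{quasi-relativistic} (QR) model. In
both, $|v|\le|p|$ and $0<v'\le1$.

\subsection{The Cauchy problem}

We prescribe $(f,E,A,\partial_tA)=(f_0,E_0,A_0,\dot A_0)$ at $t=0$. The
following assumptions, which are those of \cite{CL}, hold throughout.

\begin{hypothesis}\label{h1}
The function $f_0\ge0$ is Lipschitz, and
$f_0,\ |\partial_xf_0|,\ |\partial_pf_0|\le g(p)$, where $g$ is continuous,
positive, even and non-increasing in $|p|$, with $\int|p|\,g\dd p<\infty$.
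\end{hypothesis}

\begin{hypothesis}\label{h2}
We have $A_0\in W^{2,\infty}(\R)$, $\dot A_0,E_0\in W^{1,\infty}(\R)$ and
$E_0'=\nex-n_0$, where $n_0=\int f_0\dd p$. Either $f_0\in L^1(\R^2)$ (the
open-space case), or all the data are $L$-periodic in $x$ (the periodic case).
\end{hypothesis}

As in \cite{CL}, the global QR theorem also requires
$\int p^2g\dd p<\infty$.

\subsection{Earlier work and scope of the article}

Carrillo and Labrunie \cite{CL} obtain solutions as fixed points of an
operator $\cL$ on the fields, modelled on that of Cooper and Klimas
\cite{CK}. Their main result gives global weak solutions in the NR case and
global characteristic solutions in the QR case, characterised as unique fixed
points. Bostan \cite{Bo} later treated the fully relativistic model, also by
iteration. We consider neither that model nor the stability of equilibria
studied at the end of \cite{CL}. We prove the following.
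\begin{enumerate}
\item In both models there is a global weak solution, which is a fixed point
of the closure of $\cL$ (Theorem~\ref{th:weak}).
\item In the QR model there is a global characteristic solution. It is the
only fixed point, the iterates of $\cL$ converge to it together with
$\partial_x^2A$, and it is classical for smooth data (Theorem~\ref{th:qr}).
\item In the NR model the fixed point is unique, and the iterates converge, on
every time interval that carries a characteristic solution. There is always
such an interval $[0,T^*]$ (Theorems~\ref{th:uniq} and~\ref{th:loc}).
\end{enumerate}

\emph{One part of the statement of \cite{CL} is not recovered.} For the NR
model it is asserted there that, for all times, the fixed point is unique and
the iterates converge, with $f$ and $n$ continuous and $f$ transported by a
limiting flow. These assertions are derived from an inequality for
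characteristics which is false; Appendix~\ref{app} gives a counterexample.
Beyond the lifespan of the characteristic solution we can neither prove nor
disprove them. The obstacle is the resonance at $v=\pm1$, which also appears
in related models \cite{GP,GPS}. The QR proof of \cite{CL} uses the same
inequality, and the proof below removes that gap.

In \cite{CL}, differences of consecutive iterates are estimated for the
fields, for their first derivatives and for $\partial_x^2A$, and $\cL$ is
extended by density. Here existence comes first, from a uniform bound and the
identity of Lemma~\ref{lem:ray}. That identity gives compactness with a
bounded weight, and the QR bound on $\partial_x^2A$ with the weight
$1/(v\pm1)$. Uniqueness and convergence then follow by comparison with the
solution already found. No difference estimate for second derivatives, no
moments in $x$ and no extension theorem are needed.

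The individual tools are known. Division by $v\pm1$ goes back to Glassey and
Strauss \cite{GSt} and Glassey and Schaeffer \cite{GSc}. With that weight,
Lemma~\ref{lem:ray} is the computation of \cite[Section~5]{CL}. Regularising
the divisor is the idea behind velocity averaging \cite{GLPS,DL}, and a weight
of the same form as ours is used in \cite{GPS}. Approximation by a time delay
is Tonelli's device for ordinary differential equations.

Section~2 treats the linear Vlasov equation. Weak solutions are constructed in
Section~3. Section~4 deals with uniqueness and short times, and Section~5 with
the QR model.

\section{The Vlasov equation with a prescribed force}

Fix any $T>0$. For $t\le T$, let $Q_t=[0,t]\times\R$ and let $\|\cdot\|_t$ be
the norm of $L^\infty(Q_t)$. Constants $C$ depend only on the data and on $T$,
unless we say otherwise.

\subsection{Characteristics}

Let $F$ be bounded and continuous on $Q_T$, with $\|\partial_xF\|_T<\infty$.
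The system
\[
\dot X=v(P),\qquad \dot P=-F(s,X),\qquad (X,P)(t)=(x,p)
\]
defines a measure-preserving flow. The function
$f(t,x,p):=f_0(X(0),P(0))$ is continuous and solves \eqref{vla} in the sense
of distributions. For $R\ge0$, set $g_R(p):=g\big((|p|-R)_+\big)$.

\begin{lemma}\label{lem:f}
Let $f,\tilde f$ correspond to two such forces $F,\tilde F$, and suppose that
$\int_0^t\|F\|_s\dd s$ and $\int_0^t\|\tilde F\|_s\dd s$ are at most $R$. Then
$0\le f(t,x,p)\le g_R(p)$ and
\begin{equation}\label{diff}
|f(t,x,p)-\tilde f(t,\tilde x,p)|\le g_R(p)\,e^{t(1+\|\partial_xF\|_t)}
\Big(|x-\tilde x|+\int_0^t\|F-\tilde F\|_s\dd s\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $(X,P)$ and $(\tilde X,\tilde P)$ be the characteristics of $F$ and
$\tilde F$ through $(x,p)$ and $(\tilde x,p)$ at time $t$. Put
$d=|X-\tilde X|+|P-\tilde P|$. Both $P(0)$ and $\tilde P(0)$ lie in
$[p-R,p+R]$, where $g\le g_R(p)$. This gives the first claim, and bounds the
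left side of \eqref{diff} by $g_R(p)\,d(0)$. Adding and subtracting
$F(s,\tilde X)$, we find
\[
|\dot d(s)|\le(1+\|\partial_xF\|_t)\,d(s)+\|F-\tilde F\|_s,
\qquad d(t)=|x-\tilde x|.
\]
Gronwall's lemma concludes the proof.
\end{proof}

Note that \eqref{diff} involves the Lipschitz constant of only one force.

\subsection{Moments}

Write $\av{m}:=\int m(p)f\dd p$, so that $n=\av1$ and $j=\av v$. From
$f\le g_R$ and $|v|\le R+(|p|-R)_+$ we get
\begin{equation}\label{nj}
n\le\int g\dd p+2g(0)R,\qquad |j|\le Rn+\int|p|\,g\dd p .
\end{equation}
If $f_0\in L^1(\R^2)$, or if $f_0$ and $F$ are $L$-periodic, the mass on the
line or on a period is conserved. Hence
\begin{equation}\label{mass}
\int_Jn(t,x)\dd x\le C\qquad\text{for every interval $J$ of length at most }
2T+1,
\end{equation}
with $C$ independent of $F$.

Now take $R\ge\int_0^T\|F\|_s\dd s$, and a weight $m\in C^1(\R)$ with
\[
[m]:=\int\big((1+|v|)\,|m|+|m'|\big)\,g_R\dd p<\infty .
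\]
Testing \eqref{vla} against $m$, with a cut-off in $p$ that is removed by
dominated convergence, gives
\begin{equation}\label{mom}
\partial_t\av m+\partial_x\av{vm}+F\av{m'}=0 .
\end{equation}
By \eqref{diff} with $\tilde F=F$, the functions $\av m$ and $\av{vm}$ are
Lipschitz in $x$. By \eqref{mom}, $\av m$ is then Lipschitz in $(t,x)$. The
choice $m=1$ gives $\partial_tn+\partial_xj=0$.

\section{The recurrence operator and global weak solutions}

\subsection{The operator and its fixed points}

Let $\cX$ be the space of pairs $U=(E,A)$ such that $E$, $A$ and $\partial_xA$
are bounded and continuous on $Q_T$, with
$\|U\|_t:=\|E\|_t+\|A\|_t+\|\partial_xA\|_t$. Let $\cY\subset\cX$ consist of
the pairs for which $\partial_xE$ and $\partial_x^2A$ are also
bounded.\footnote{In \cite{CL} these derivatives are taken continuous in time
with values in $L^\infty$. For $A_0\in W^{2,\infty}$ this can fail even for a
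free wave; Theorem~\ref{th:qr} gives such continuity for the rest of the
solution.}

Given $U\in\cY$, form $F=E+A\,\partial_xA$, and then $f,n,j$ as in Section~2.
Let $\Af$ be the free wave with data $(A_0,\dot A_0)$. Define
$\cL U=(\hat E,\hat A)$ by
\begin{equation}\label{L}
\hat E=E_0+\int_0^tj(s,x)\dd s,\qquad
\hat A=\Af-\frac12\int_0^t\!\!\int_{x-t+s}^{x+t-s}(nA)(s,y)\dd y\dd s .
\end{equation}
Thus $\partial_t^2\hat A-\partial_x^2\hat A=-nA$. With the notation
\[
I_\pm h(t,x):=\int_0^th\big(s,x\pm(t-s)\big)\dd s,
\]
the continuity equation and differentiation of \eqref{L} give
\begin{equation}\label{dL}
\partial_x\hat E=\nex-n,\qquad
(\partial_t\pm\partial_x)\hat A=(\dot A_0\pm A_0')(x\pm t)-I_\pm(nA).
\end{equation}
In particular,
\begin{equation}\label{d2L}
\partial_x^2\hat A=\partial_x^2\Af-\tfrac12\,\partial_xI_+(nA)
+\tfrac12\,\partial_xI_-(nA).
\end{equation}
Since $nA$ is Lipschitz in $x$, the operator $\cL$ maps $\cY$ into $\cY$. It
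preserves periodicity when the data are periodic. It is also \emph{causal}:
$\cL U$ on $Q_t$ depends only on $U$ on $Q_t$.

\begin{definition}
A \emph{characteristic solution} is a pair $U\in\cY$ with $\cL U=U$, together
with its distribution function. A \emph{weak fixed point} is a pair $U\in\cX$
such that $V_k\to U$ and $\cL V_k\to U$ in $\cX$ for some sequence
$V_k\in\cY$.
\end{definition}

Weak fixed points are the fixed points of the closure of the graph of $\cL$.
They include the characteristic solutions, and every fixed point of an
extension of $\cL$ by continuity, which is the notion used in \cite{CL}.

For $0\le\eps\le1$, define the delay $(\tau_\eps U)(t):=U((t-\eps)_+)$ and the
sequence
\begin{equation}\label{scheme}
U_0^\eps:=(E_0,A_0),\qquad U_{k+1}^\eps:=\cL(\tau_\eps U_k^\eps).
\end{equation}
For $\eps=0$ these are the successive approximations of \cite{CL}.

\subsection{\emph{A priori} estimates}

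\begin{lemma}\label{lem:bound}
We have $\|U_k^\eps\|_T+\|\partial_tA_k^\eps\|_T\le C$ for all $k$ and $\eps$.
\end{lemma}

\begin{proof}
Let $U\in\cY$, periodic in the periodic case, and put
$\rho(t)=\int_0^t\|F\|_s\dd s$. By \eqref{nj} and \eqref{mass}, at times up to
$t$ we have $n\le C(1+\rho(t))$ and $\int_x^{x+1}|j|\le C(1+\rho(t))$. It
follows that
\begin{align}
\|\hat A\|_t&\le C+C\int_0^t\|A\|_s\dd s,\label{b1}\\
\|\partial_t\hat A\|_t+\|\partial_x\hat A\|_t
&\le C+C\|A\|_t\,(1+\rho(t)),\label{b2}\\
\|\hat E\|_t&\le C(1+\rho(t)).\label{b3}
\end{align}
Indeed, \eqref{b1} comes from \eqref{L} and \eqref{mass}, and \eqref{b2} from
\eqref{dL}. For \eqref{b3}, the mean of $\hat E(t,\cdot)$ over $[x,x+1]$ is at
most $C(1+\rho(t))$ in absolute value by \eqref{L}. It differs from
$\hat E(t,x)$ by at most $C$, by \eqref{dL} and \eqref{mass}.

The delay increases none of the norms $\|\cdot\|_t$. So \eqref{b1} gives
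$\|A_k^\eps\|_t\le Ce^{Ct}$ by induction on $k$. Then \eqref{b2} and
\eqref{b3} give
$\|F_{k+1}^\eps\|_t\le C+C\int_0^t\|F_k^\eps\|_s\dd s$, and the same induction
bounds the forces. Using \eqref{b2} and \eqref{b3} once more finishes the
proof.
\end{proof}

Consequently a single $R$ serves for all the distribution functions in
\eqref{scheme}, and $n$, $j$ and $\partial_xE_k^\eps$ are uniformly bounded.
The next identity is the source of all further regularity. Set
$D_\pm:=\partial_t\mp\partial_x$.

\begin{lemma}\label{lem:ray}
Let $U\in\cY$ satisfy $\|U\|_T+\|\partial_tA\|_T\le B$. Let $[m]<\infty$ and
$N:=\av{(v\pm1)m}$. Then, almost everywhere,
\begin{equation}\label{ray}
\begin{split}
\partial_xI_\pm(AN)={}&I_\pm\big(N\,\partial_xA+\av m\,D_\pm A-AF\av{m'}\big)\\
&-(A\av m)(t,x)+(A\av m)(0,x\pm t).
\end{split}
\end{equation}
Hence $\|\partial_xI_\pm(AN)\|_T\le C_B\,[m]$, where $C_B$ depends only on $B$
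and $T$.
\end{lemma}

\begin{proof}
Equation \eqref{mom} reads $\partial_xN=-D_\pm\av m-F\av{m'}$. Therefore
\[
\partial_x(AN)=N\,\partial_xA+\av m\,D_\pm A-AF\av{m'}-D_\pm(A\av m).
\]
Apply $I_\pm$. It commutes with $\partial_x$, and
$I_\pm D_\pm h=h(t,x)-h(0,x\pm t)$ for Lipschitz $h$. The bound follows
because $|N|$, $|\av m|$ and $|\av{m'}|$ are at most $[m]$.
\end{proof}

\subsection{Compactness and existence}

\begin{lemma}\label{lem:comp}
The functions $E_k^\eps$, $A_k^\eps$, $\partial_xA_k^\eps$,
$\partial_tA_k^\eps$, for $k\ge1$ and $0\le\eps\le1$, are uniformly
equicontinuous on $Q_T$. They form a relatively compact set for uniform
convergence on $Q_T$.
\end{lemma}

\begin{proof}
Let $f,n,j,A$ refer to $\tau_\eps U_{k-1}^\eps$. The functions $E_k^\eps$ and
$A_k^\eps$ have uniformly bounded first derivatives. By \eqref{dL},
equicontinuity only has to be checked for $I_\pm(nA)$. For $\delta>0$, use
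Lemma~\ref{lem:ray} with
\[
m=\frac{w}{w^2+\delta^2},\qquad w:=v\pm1 .
\]
Here $m$ and $m'$ are bounded, so $[m]<\infty$. Moreover
\[
0\le n-N\le\eta(\delta):=\int\frac{\delta^2}{w^2+\delta^2}\,g_R\dd p .
\]
Since $w$ has at most one zero, $\eta(\delta)\to0$ as $\delta\to0$. Splitting
$nA=NA+(n-N)A$, we obtain
\[
|I_\pm(nA)(t,x)-I_\pm(nA)(t,y)|\le C[m]\,|x-y|+C\eta(\delta).
\]
This is uniform equicontinuity in $x$. Along the lines $x\pm t=\text{const}$,
the derivative of $I_\pm(nA)$ is the bounded function $nA$. Equicontinuity in
$(t,x)$ follows.

In the periodic case, the Arzel\`a--Ascoli theorem gives compactness. In the
open-space case $f_0$ is Lipschitz and integrable, so
$\theta(r):=\sup\{f_0(y,q):|y|\ge r\}$ tends to $0$ as $r\to\infty$. As
$|X(0)-x|\le T(|p|+R)$, we have
\[
f(t,x,p)\le\min\big\{g_R(p),\ \theta\big(|x|-T(|p|+R)\big)\big\}.
\]
By dominated convergence, $n$ and $j$ tend to $0$ as $|x|\to\infty$, uniformly
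in $t,k,\eps$. By \eqref{L} and \eqref{dL}, so do $E_k^\eps-E_0$,
$A_k^\eps-\Af$ and the first derivatives of $A_k^\eps-\Af$. The
Arzel\`a--Ascoli theorem applies again.
\end{proof}

\begin{theorem}\label{th:weak}
In both models and for every $T$, the operator $\cL$ has a weak fixed point
$U=(E,A)$ with $A\in C^1(Q_T)$. There is a function $f$, weakly-$*$ continuous
in $t$ and with $0\le f\le g_R$, such that $(f,E,A)$ takes the initial data
and solves \eqref{vla}--\eqref{wave} in the sense of distributions. The mass
is conserved, and the solution is periodic if the data are.
\end{theorem}

\begin{proof}
Let $\eps>0$. The pairs $U_1^\eps$ and $U_0^\eps$ agree at $t=0$. By causality
and induction, $U_{k+1}^\eps=U_k^\eps$ for $t\le k\eps$. So the sequence is
eventually constant, and its final value satisfies
\[
U^\eps=\cL(\tau_\eps U^\eps).
\]
By Lemma~\ref{lem:comp}, along some sequence $\eps\to0$ the pairs $U^\eps$
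converge in $\cX$ to a pair $U$, and $\partial_tA^\eps\to\partial_tA$
uniformly. By equicontinuity, $\tau_\eps U^\eps\to U$ as well. Thus $U$ is a
weak fixed point.

Let $f^\eps$ be the distribution function of $\tau_\eps U^\eps$. By
\eqref{vla}, the maps $t\mapsto\iint f^\eps\psi\dd x\dd p$ are equi-Lipschitz
for each $\psi\in C_c^\infty(\R^2)$. Along a subsequence, therefore,
$f^\eps(t)\rightharpoonup f(t)$ weakly-$*$ for every $t$, with $f$ weakly-$*$
continuous and $f(0)=f_0$. Since $f^\eps\le g_R$, the densities and fluxes
also converge weakly-$*$ to those of $f$. In the two nonlinear terms,
$F\,\partial_pf$ and $nA$, the factors $F$ and $A$ converge uniformly. So all
the equations pass to the limit.

Finally, $\partial_x(E-E_0)=n_0-n$, and $E-E_0$ is periodic or vanishes at
infinity. Integrating in $x$ gives conservation of mass.
\end{proof}

\section{Uniqueness and short-time characteristic solutions}

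\begin{lemma}\label{lem:stab}
Let $U,V\in\cY$ have norm at most $B$ in $\cX$. Let $f,F$ correspond to $U$
and $\tilde f,\tilde F$ to $V$, and write $\cL U-\cL V=(e,a)$. Then, with
$R=T(B+B^2)$,
\begin{equation}\label{stab}
\|\cL U-\cL V\|_t+\|\partial_xe\|_t+\|\partial_ta\|_t
+\sup_{Q_t\times\R}\frac{|f-\tilde f|}{g_R}
\le C\int_0^t\|U-V\|_s\dd s .
\end{equation}
Here $C$ may depend on $B$ and $\|\partial_xF\|_T$, but not on
$\partial_x\tilde F$.
\end{lemma}

\begin{proof}
We have $\|F-\tilde F\|_s\le(1+B)\|U-V\|_s$, so \eqref{diff} bounds the last
term on the left. Integration in $p$ gives the same bound for the differences
of the densities and of the fluxes. Insert these bounds in \eqref{L} and
\eqref{dL}.
\end{proof}

\begin{theorem}\label{th:uniq}
In either model, suppose that a weak fixed point $U$ belongs to $\cY$. Then
$U$ is a characteristic solution, and it is the only weak fixed point. The
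successive approximations $U_k:=U_k^0$ converge to $U$ in $\cX$. Moreover
$\partial_xE_k$, $\partial_tA_k$ and $f_k/g_R$ converge uniformly to
$\partial_xE$, $\partial_tA$ and $f/g_R$, for $R$ large enough.
\end{theorem}

\begin{proof}
By \eqref{stab}, $\cL V_k\to\cL U$ whenever $V_k\in\cY$ tends to $U$ in $\cX$.
Hence $\cL U=U$.

Let $V$ be any weak fixed point, with approximating sequence $V_k$. Apply
\eqref{stab} to $U$ and $V_k$, and let $k\to\infty$. This gives
$\|U-V\|_t\le C\int_0^t\|U-V\|_s\dd s$, so $V=U$ by Gronwall's lemma.

The $U_k$ are bounded by Lemma~\ref{lem:bound}. So \eqref{stab} gives
$\|U-U_{k+1}\|_t\le C\int_0^t\|U-U_k\|_s\dd s$, and hence
$\|U-U_k\|_T\le\|U-U_0\|_T\,(CT)^k/k!$. The other terms of \eqref{stab} give
the remaining convergences.
\end{proof}

By causality, a weak fixed point restricts to a weak fixed point on any
shorter interval $[0,T']$. It therefore agrees with a characteristic solution
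for as long as the latter exists.

The pair $U$ of Theorem~\ref{th:weak} has $\partial_xE=\nex-n$ bounded. To
apply Theorem~\ref{th:uniq} to it, we only need a bound on
$\partial_x^2A_k^\eps$ that is uniform in $k$ and $\eps$.

\begin{theorem}\label{th:loc}
In both models there is $T^*\in(0,T]$ such that
$\|\partial_x^2A_k^\eps\|_{T^*}\le C$ for all $k$ and $\eps$. Hence a
characteristic solution exists on $[0,T^*]$, and the conclusions of
Theorem~\ref{th:uniq} hold on that interval.
\end{theorem}

\begin{proof}
Put $K_k(t)=\|\partial_x^2A_k^\eps\|_t$. By Lemma~\ref{lem:bound},
$\|\partial_xF_k^\eps\|_t\le C(1+K_k(t))$. Bounding $\partial_xn$ by
\eqref{diff} and using \eqref{d2L}, we find a constant $C_1$ such that
\[
K_0\le C_1,\qquad K_{k+1}(t)\le C_1+C_1\,t\,e^{C_1t(1+K_k(t))} .
\]
Choose $T^*\in(0,T]$ with $T^*e^{C_1T^*(1+2C_1)}\le1$. Then
$K_k(T^*)\le2C_1$ by induction.
\end{proof}

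\section{The quasi-relativistic model for all times}

In the QR model $v\pm1$ never vanishes, so the weight in
Lemma~\ref{lem:comp} needs no regularisation. It is admissible under one more
assumption.

\begin{hypothesis}\label{h3}
The function $g$ satisfies $\int p^2g\dd p<\infty$.
\end{hypothesis}

\begin{theorem}\label{th:qr}
Under Hypotheses~\ref{h1}--\ref{h3}, the QR model has a unique characteristic
solution $(f,E,A)$ on $[0,T]$, for every $T$. It is periodic if the data are,
and it has the following properties.
\begin{enumerate}
\item The pair $(E,A)$ is the only weak fixed point of $\cL$.
\item The successive approximations converge as in Theorem~\ref{th:uniq}, and
$\partial_x^2A_k\to\partial_x^2A$ in $L^\infty(Q_T)$.
\item We have $E\in C([0,T];W^{1,\infty})$ and $A-\Af\in C([0,T];C_b^2)$.
\item If $f_0,\dot A_0\in C^1$, $A_0\in C^2$ and $\nex$ is continuous, then
$f,E\in C^1$ and $A\in C^2$, so the solution is classical.
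\end{enumerate}
\end{theorem}

\begin{proof}
With $\gamma=\sqrt{1+p^2}$, take
\[
m=\frac1{v\pm1}=\pm\gamma^2-p\gamma,\qquad
|m|\le2\gamma^2,\qquad|m'|\le4\gamma .
\]
Then $[m]<\infty$ by Hypothesis~\ref{h3}, and $N=n$. Lemmas~\ref{lem:bound}
and~\ref{lem:ray}, together with \eqref{d2L}, give
$\|\partial_x^2A_k^\eps\|_T\le C$ for all $k$ and $\eps$. So the weak fixed
point of Theorem~\ref{th:weak} lies in $\cY$. Theorem~\ref{th:uniq} now gives
existence, uniqueness, (1) and the first part of (2).

By \eqref{d2L} and \eqref{ray}, $\partial_x^2(A_{k+1}-\Af)$ is an explicit
expression in $A_k$, its first derivatives, $F_k$, and the moments
$\av1,\av m,\av{m'}$ of $f_k$. All of these converge uniformly, by
Theorem~\ref{th:uniq} and Hypothesis~\ref{h3}. This completes (2).

For the solution itself, the integrand in \eqref{ray} is bounded and uniformly
continuous in $x$, and $A\av m$ is Lipschitz. Hence $\partial_xI_\pm(nA)$ is
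uniformly continuous on $Q_T$. Also $n$ is Lipschitz and
$\partial_xE=\nex-n$. This proves (3).

Under the assumptions of (4), $\partial_xE$ and $\partial_x^2A$ are
continuous, and so is $\partial_xF$. The flow and $f$ are then $C^1$. Finally
$E\in C^1$ by \eqref{amp}, and $A\in C^2$ by \eqref{dL}.
\end{proof}

\appendix
\section{On the divergence of characteristics}\label{app}

The second lemma of \cite[Section~2.1]{CL} (we refer to the arXiv version)
states that the characteristics of two Lipschitz forces, passing through the
same point at time $t$, satisfy
\begin{equation}\label{false}
|P^1(0)-P^2(0)|\le\int_0^t\|F_1-F_2\|_s\dd s .
\end{equation}
The convergence of the iterates, the extension of $\cL$ and the uniqueness of
its fixed point are all deduced there from this lemma. However, the two forces
are evaluated along different trajectories, and \eqref{false} is false.

Take $F_\delta(x)=-\sin(\lambda^2x)-\delta$, and let $(X^\delta,P^\delta)$ be
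its characteristic through $(0,0)$ at time $t$. For $\delta=0$ this
characteristic is at rest. Since $v'(0)=1$ in both models, the derivative
$(\xi,\pi)$ of $(X^\delta,P^\delta)$ with respect to $\delta$ at $\delta=0$
solves
\[
\dot\xi=\pi,\qquad\dot\pi=\lambda^2\xi+1,\qquad\xi(t)=\pi(t)=0 .
\]
Thus $|\pi(0)|=\sinh(\lambda t)/\lambda$, whereas \eqref{false} would give
$|\pi(0)|\le t$. The ratio is unbounded as $\lambda\to\infty$, although the
forces stay bounded. So \eqref{false} cannot be repaired by a constant that
depends only on $t$ and on the size of the forces. A factor depending on a
Lipschitz constant, as in \eqref{diff}, is needed.

\end{document}
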